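\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bhn}{\widetilde{\alpha}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{\bfseries Edge-disjoint Hamilton cycles under a Chv\'atal--Erd\H{o}s condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1972, Chv\'atal and Erd\H{o}s proved that $\kappa(G)\ge\alpha(G)$ forces a Hamilton cycle. We solve the corresponding packing problem asymptotically. Write $g(a,k)$ for the smallest connectivity that forces $k$ edge-disjoint Hamilton cycles in graphs of independence number at most $a$. We prove that
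$g(a,k)=(1+o(1))\frac{(a+1)^2}{2a}\,k$
as $k\to\infty$, uniformly in $a\ge2$ and with no restriction on the order of the graph. The upper bound comes from a general packing theorem: if $\kappa(G)\ge k^{1-c}\alpha(G)$ for a small absolute constant $c>0$, and a cut condition holds, then a $2k$-factor guarantees $(1-o(1))k$ edge-disjoint Hamilton cycles. The lower bound is given by an explicit construction.
\end{abstract}

\section{Introduction}

By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph of order $n\ge3$. Nash-Williams \cite{NW71} asked how many edge-disjoint Hamilton cycles the same condition forces, and this question has since been studied for many other Hamiltonicity criteria. Here we study it for the following one. As usual, $\kappa(G)$, $\alpha(G)$, $\delta(G)$ and $\Delta(G)$ are the connectivity, independence number, minimum degree and maximum degree of $G$.

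\begin{theorem}[Chv\'atal--Erd\H{o}s \cite{CE}]
If $G$ has at least three vertices and $\kappa(G)\ge\alpha(G)$, then $G$ is Hamiltonian.
\end{theorem}

McDiarmid and Yolov \cite{MY} found a related criterion. The bipartite-hole-number $\bhn(G)$ is the minimum of $s+t-1$ over all positive $s,t$ such that any two disjoint vertex sets of sizes $s$ and $t$ are joined by an edge. They showed that $\delta(G)\ge\bhn(G)$ forces a Hamilton cycle, and that
\begin{equation}\label{eq:MY}
 \alpha(G)\le\bhn(G),\qquad \kappa(G)\ge\delta(G)+2-\bhn(G).
\end{equation}
The order of magnitude in their packing problem was determined recently.

\begin{theorem}[Hu--Li--Liu \cite{HLL}]\label{thm:HLL}
For $a,k\ge2$, the smallest minimum degree that forces $k$ edge-disjoint Hamilton cycles in graphs with $\bhn(G)\le a$ is $\Theta\bigl(a+k+ak/\log(k+2)\bigr)$.
\end{theorem}

The upper bound in Theorem \ref{thm:HLL} is proved by removing Hamilton cycles one at a time. This fails for the Chv\'atal--Erd\H{o}s condition, because removing one Hamilton cycle can disconnect a highly connected graph. An example is given by two cliques of the same even order joined by a perfect matching.

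For $a\ge2$ and $k\ge1$, let $g(a,k)$ be the least $d$ for which $\alpha(G)\le a$ and $\kappa(G)\ge d$ force $k$ edge-disjoint Hamilton cycles in every graph $G$ of order at least three. Thus $g(a,1)=a$. We determine $g(a,k)$ asymptotically for every $a$, whether it is fixed or grows with $k$. Throughout, $c=10^{-5}$.

\begin{theorem}\label{thm:main}
There is $k_0$ such that, for all $k\ge k_0$ and all $a\ge2$,
$$
 \frac{(a+1)^2}{2a}\,k-a\le g(a,k)\le\bigl(1+5k^{-c}\bigr)\frac{(a+1)^2}{2a}\,k .
$$
Moreover, $g(a,k)=\Theta(ak)$ for all $a\ge2$ and $k\ge1$.
\end{theorem}

The union of $k$ edge-disjoint Hamilton cycles is a $2k$-factor. The upper bound in Theorem \ref{thm:main} follows from an approximate converse, which holds even when the connectivity is smaller than $ak$ by a power of $k$.

\begin{theorem}\label{thm:packing}
There is $k_0$ such that the following holds for all $k\ge k_0$ and $a\ge2$. Let $G$ be a graph with $\alpha(G)\le a$ such that
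\begin{enumerate}
\item[(i)] $G$ has a spanning subgraph with all degrees in $\{2k,2k+1\}$;
\item[(ii)] $\kappa(G)\ge k^{1-c}a$;
\item[(iii)] at least $(4-4/a)k$ edges join $X$ to $Y$ whenever $X,Y$ are disjoint vertex sets with $|X|,|Y|\ge k$ and $|V(G)\setminus(X\cup Y)|\le k^{0.9}$.
\end{enumerate}
Then $G$ contains at least $k-3k^{1-c}$ edge-disjoint Hamilton cycles.
\end{theorem}

Condition (iii) holds whenever $\kappa(G)\ge(4-4/a)k+k^{0.9}$. Some such condition is needed, as two large cliques joined by a matching of size $\ceil{2k^{1-c}}$ show. By \eqref{eq:MY}, the theorem also applies in the setting of Theorem \ref{thm:HLL}.

\begin{corollary}
For large $k$ and all $a\ge2$, every graph with $\bhn(G)\le a$ and $\delta(G)\ge(k^{1-c}+1)a+5k$ that has a $2k$-factor contains at least $k-3k^{1-c}$ edge-disjoint Hamilton cycles.
\end{corollary}

For graphs satisfying Dirac's condition, the question of Nash-Williams was answered for large orders by Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT}. Theorem \ref{thm:packing} is an analogue of a result of Ferber, Krivelevich and Sudakov \cite{FKS} for such graphs, which Choi, Kang and Kim \cite{CKK} have made exact. Connectivity conditions for packing Hamilton cycles were obtained for tournaments by K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP} and Pokrovskiy \cite{Pok}, and for digraphs of bounded independence number in \cite{Arc}. We know of no earlier determination of even the order of $g(a,k)$. Conditions on the independence number that force regular or nearly regular factors go back to Katerinis \cite{Kat} and Nishimura \cite{Nis}; see also Niessen \cite{Nie}, Kouider and Lonc \cite{KL}, and the survey \cite{JO}. Lemma \ref{lem:factor} and the constructions in Section \ref{sec:lower} belong to that line of work.

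Our proof uses P\'osa's rotations \cite{Posa}, the insertion step of Chv\'atal and Erd\H{o}s, and Jaeger's way of obtaining an Eulerian subgraph from two spanning trees \cite{Jae}. That random vertex sets inherit high connectivity was proved by Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK}, and Christoph, Hunter and Sudakov \cite{CHS} use such sets to build long cycles. Lemma \ref{lem:cert} is a substitute that does not depend on the order of the graph and can be combined with the local lemma.

\section{Preliminaries}

Graphs are finite and simple unless called multigraphs. We write $G-U$ for the deletion of the edges of a graph $U$, and $G-S$ for the deletion of a vertex set $S$. The closed neighbourhood of $x$ in $H$ is $N_H[x]$. A linear forest is a graph whose components are paths; a single vertex is a path whose two ends coincide. We use the Chernoff--Hoeffding bounds, the asymmetric local lemma \cite{AS}, and the following results.
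\begin{enumerate}
\item[(K1)] (Caro--Wei; see \cite{AS}) $\sum_v1/(d_G(v)+1)\le\alpha(G)$.
\item[(K2)] (Mader \cite{Mad}) A graph of average degree at least $4s$ has an $s$-connected subgraph.
\item[(K3)] (Thomas--Wollan \cite{TW}) In a $10m$-connected graph, any $m$ disjoint pairs of vertices can be joined by vertex-disjoint paths.
\item[(K4)] (Nash-Williams \cite{NW61}, Tutte \cite{Tut}) A multigraph has $m$ edge-disjoint spanning trees if every partition of its vertices into $j$ classes is crossed by at least $m(j-1)$ edges.
\item[(K5)] (Alon; see \cite[Section 5.5]{AS}) For large $\Delta$, the edges of a graph of maximum degree $\Delta$ can be partitioned into at most $\Delta/2+\Delta^{0.8}$ linear forests.
\item[(K6)] (Lov\'asz \cite{Lov}) For integers $0\le p<q$, a graph $G$ has a spanning subgraph with all degrees in $[p,q]$ if $\sum_{v\notin S}\max\{0,p-d_{G-S}(v)\}\le q|S|$ for every $S\subseteq V(G)$.
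\end{enumerate}

In this section and the next, $k$ exceeds a sufficiently large absolute constant and
$$z=\ceil{k^{c}}.$$
So $z$ exceeds any given constant, and $z^{999}\le k^{0.01}$. By a \emph{packing} we mean a family of pairwise disjoint sets, each of size $1$, $2$ or $3$.

\begin{lemma}\label{lem:split}
Let $r$ be an integer with $20\le r\le z^{20}$, and let $\Omega$ be a finite set. Let $\mathcal L$ be a family of subsets of $\Omega$ of size at most $3k$, with each element in at most $3k$ of them. Let $\mathcal M$ be a collection of packings in $\Omega$ with $\sum_{M\in\mathcal M}\exp(-|M|/z^{70})\le1/4$. Then $\Omega$ has an $r$-colouring such that
\begin{enumerate}
\item[(a)] every $X\in\mathcal L$ has $|X|/r\pm k^{2/3}$ elements of each colour;
\item[(b)] in every $M\in\mathcal M$, at least $\frac12\sum_{e\in M}r^{-|e|}$ members are entirely of colour $1$, and at least $|M|/3$ members avoid colour $1$.
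\end{enumerate}
\end{lemma}

\begin{proof}
Colour the elements uniformly and independently. A given $X$ violates (a) with probability at most $\exp(-k^{1/4})$, and we give this event weight $k^{-4}$. A given $M$ violates (b) with probability at most $2\exp(-|M|/z^{61})$, and we give this event weight $\exp(-|M|/z^{70})$.

For an event determined by $N$ elements, the product of $1-\text{weight}$ over the events sharing an element with it is at least
$$\tfrac34(1-k^{-4})^{3kN}\ge\tfrac34\exp(-N/k^2).$$
Here $N\le3k$ in the first case and $N\le3|M|$ in the second. Also $|M|\ge z^{70}$ by the hypothesis on $\mathcal M$. Hence every event has probability at most its weight times this product, and the local lemma applies.
\end{proof}

The next lemma certifies the connectivity of an induced subgraph by means of few matchings.

\begin{lemma}\label{lem:cert}
Let $s\ge1$ be an integer, let $H$ be $s$-connected with $\alpha(H)\le a$, and suppose that every vertex has at least $6s$ neighbours in $Z\subseteq V(H)$. Then $H$ has a collection of at most $2^{5a}$ matchings of size $s$ with the following property. If $Z\subseteq R\subseteq V(H)$, $h\le s$, and each of these matchings has at least $h$ edges inside $R$, then $\kappa(H[R])\ge h$.
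\end{lemma}

\begin{proof}
List the vertices of $Z$ as follows. If an unlisted vertex has at least $2s$ listed neighbours, append it. Otherwise the unlisted vertices of $Z$ induce a graph of minimum degree at least $4s$. By (K2) it has an $s$-connected subgraph; append the vertex set of this subgraph and call it a \emph{core}. When $Z$ is exhausted, append $V(H)\setminus Z$. Every vertex outside the cores has at least $2s$ earlier neighbours in $Z$, and every vertex of a core has fewer than $2s$ neighbours in earlier cores.

Suppose that there are $q$ cores, and take $s$ vertices from each. These $qs$ vertices induce a graph of average degree less than $5s-1$. So $q\le5a$ by (K1) and convexity.

Consider a colouring of the cores with two colours, both of which are used. Extend it along the list, giving each further vertex a colour that appears on at least $s$ of its earlier neighbours in $Z$. Both colour classes have more than $s$ vertices. Since $H$ is $s$-connected, K\H{o}nig's theorem gives a matching of size $s$ between them. Take one such matching for each colouring of the cores.

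Let $R$ be as in the statement, and let $|S|<h$. Each core remains nonempty and connected after deleting $S$. For each of our colourings, every vertex of $R\setminus S$ has a path in $H[R]-S$ to a core of its own colour, obtained by repeatedly moving to earlier neighbours. Suppose that $H[R]-S$ is disconnected. Colour the cores meeting one component red, and all other cores blue. The corresponding matching has an edge inside $R\setminus S$. This edge connects a red core to a blue core, a contradiction.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $\alpha(G)\le a$, and let $U$ be a graph with $\Delta(U)\le D$.
\begin{enumerate}
\item[(a)] If $F$ is $z$-colourable, then a vertex set spanning no edge of $G-F-U$ has size at most $za(D+1)$.
\item[(b)] Let $D$ be a positive integer, and let $H=G[R]-U$ satisfy $\delta(H)\ge D$. Then a set of vertices at pairwise distance at least $4$ in $H$ has size at most $2a$. In particular, if $H$ is connected, then its diameter is less than $8a$.
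\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the part of the set in one colour class of $F$ induces in $G$ a subgraph of $U$. So it has size at most $a(D+1)$ by (K1).

For (b), let the set have size $N$, and choose $D$ neighbours in $H$ of each of its vertices. These $ND$ vertices are distinct, and they induce in $G$ a graph of maximum degree at most $2D-1$. Now (K1) gives $N/2\le a$.
\end{proof}

\begin{lemma}\label{lem:factor}
If $\alpha(G)\le a$ and $\delta(G)\ge(2k+1)(a+1)^2/(4a)$, then $G$ has a spanning subgraph with all degrees in $\{2k,2k+1\}$.
\end{lemma}

\begin{proof}
We check (K6) with $p=2k$ and $q=2k+1$. Fix $S$, put $x_v=d_{G-S}(v)+1$, and let $T=\{v\notin S:x_v<q\}$. We may assume that $T\ne\emptyset$. Let $x$ maximise $x(q-x)$ among the values $x_v$ with $v\in T$. By (K1) applied to $G[T]$, we have $\sum_{v\in T}(q-x_v)\le ax(q-x)$. Also $|S|\ge\delta(G)-x$, and
$$x+\frac{ax(q-x)}q\le\frac{q(a+1)^2}{4a}\le\delta(G).$$
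Hence $ax(q-x)\le q|S|$, as required.
\end{proof}

\section{The upper bound}

We prove Theorem \ref{thm:packing}. The factor is first cut into linear forests, and highly connected reservoirs are set aside. Rotations then reduce each forest to few paths, and the reservoirs close these paths into a cycle. Finally the missing vertices are inserted. At each stage we bound the maximum degree of the graph of edges used outside the factor, so that Lemma \ref{lem:basic} continues to supply new edges.

Let $G$ satisfy the hypotheses of the theorem, write $V=V(G)$, and put
$$\ell=\ceil{(1-3/z)k},\qquad B=z^{14},\qquad D=k/z^{13}.$$
Since $\ell\ge k-3k^{1-c}$, it is enough to find $\ell$ edge-disjoint Hamilton cycles. Divide the indices $1,\dots,\ell$ into $B$ \emph{batches}, each of size at most $\ceil{\ell/B}\le k/B$.

All union bounds involving the vertices of $G$, and all checks of the hypothesis on $\mathcal M$ in Lemma \ref{lem:split}, follow from
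\begin{equation}\label{eq:sum}
 k\sum_{v\in V}\exp\bigl(-d_G(v)/z^{200}\bigr)+k\,2^{5a}\exp\bigl(-ka/z^{200}\bigr)\le\frac1{10}.
\end{equation}
To see \eqref{eq:sum}, note that $d_G(v)\ge ka/z\ge z^{200}a\sqrt k$ and that $(x+1)\exp(-x/z^{200})$ decreases for $x\ge z^{200}$. By (K1), the first term is at most $ka(z^{200}a\sqrt k+1)e^{-a\sqrt k}$. The second is at most $k2^{5a}e^{-a\sqrt k}$.

\subsection{Forests and reservoirs}

Apply Lemma \ref{lem:split} with $r=z$ to the neighbourhoods in the subgraph given by (i), and delete the monochromatic edges of that subgraph. We obtain a $z$-colourable spanning subgraph $F$ of $G$ with all degrees $2k(1-1/z)\pm2k^{2/3}$. Write $N^*(v)$ for the neighbourhood of $v$ in $G-F$. Since $d_G(v)\ge2k$,
$$|N^*(v)|\ge d_G(v)/(2z).$$
By (K5), $F$ is the edge-disjoint union of $\ceil{\Delta(F)/2+\Delta(F)^{0.8}}\ge\ell$ spanning linear forests. Keep $\ell$ of them, $L_1^0,\dots,L_\ell^0$. Comparing the number of forests with $d_F(v)$ gives
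\begin{equation}\label{eq:def}
 \sum_{i=1}^{\ell}\bigl(2-d_{L_i^0}(v)\bigr)\le k^{0.9}\qquad\text{for every }v\in V.
\end{equation}

\begin{lemma}\label{lem:res}
There are a partition $V=V_0\cup V_1$ and disjoint sets $R_1,R_1',\dots,R_B,R_B'\subseteq V_0$ with the following properties, where $x$ is called \emph{$i$-inner} if $N_{L_i^0}[x]\subseteq V_1$.
\begin{enumerate}
\item[(R1)] Every vertex has at most $5k/z^{14}$ neighbours in $F$ that lie in $V_0$.
\item[(R2)] For all $v$ and $i$, the set $N^*(v)$ contains at least $d_G(v)/(90z)$ $i$-inner vertices.
\item[(R3)] If $R$ is one of the sets $R_b,R_b'$, then $\kappa(G[R])\ge ka/z^{75}$, and $|N^*(v)\cap R|\ge ka/z^{31}$ for every $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the sets $N_{L_i^0}[x]$, $x\in N^*(v)$, meets at most four others. So some of them form a packing $M_{v,i}$ of size at least $d_G(v)/(10z)$. Apply Lemma \ref{lem:split} with $r=z^{14}$ to the neighbourhoods in $F$, the packings $M_{v,i}$, and the packings formed by the singletons of each $N^*(v)$. Let $Z$ be the class of colour $1$. Then
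$$|N^*(v)\cap Z|\ge d_G(v)/(4z^{15})\ge ka/(4z^{16})\qquad\text{for every }v.$$
Thus Lemma \ref{lem:cert} applies to $G$ and $Z$ with $s=\ceil{ka/z^{17}}$.

Apply Lemma \ref{lem:split} again with $r=z^{14}$, now to the neighbourhoods in $F$, the matchings from Lemma \ref{lem:cert}, and the packings formed by the members of each $M_{v,i}$ that avoid $Z$. Let $V_0$ be the union of $Z$ and the new class of colour $1$. Then (R1) and (R2) hold, and
$$\kappa(G[V_0])\ge s/(2z^{28})\ge ka/z^{46}.$$

Now partition $V_0$ into $Z_1,\dots,Z_{4B}$ by assigning its vertices uniformly and independently. With probability at least $9/10$, every $Z_j$ satisfies $|N^*(v)\cap Z_j|\ge d_G(v)/z^{30}\ge ka/z^{31}$ for all $v$. Fix $j\le2B$, and condition on a value of $Z_j$ with this property. Apply Lemma \ref{lem:cert} to $G[V_0]$ and $Z_j$ with $s=\ceil{ka/z^{46}}$. The edges of each resulting matching lie inside $Z_j\cup Z_{j+2B}$ independently, each with probability at least $(4B)^{-2}$. So, for each matching, at least $ka/z^{75}$ of its edges do so, except with probability at most $\exp(-ka/z^{75})$. By \eqref{eq:sum}, with positive probability all $2B$ sets $Z_j\cup Z_{j+2B}$ satisfy (R3).
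\end{proof}

When $a$ is small, the edges across a cut may be scarce, so we share them among the cycles in advance. This is the only place where (iii) is used.

\begin{lemma}\label{lem:hubs}
Suppose that $a\le k^{0.01}$, and put $\theta=\ceil{k^{0.9}}$. For each $b\le B$ there are a partition $\mathcal A_b$ of $V$ into at most $a$ parts, sets $Q_A\subseteq A\cap R_b$ for $A\in\mathcal A_b$, and a graph $J_b\subseteq G$ such that the following hold.
\begin{enumerate}
\item[(S1)] $G[Q_A]-S-U$ is connected whenever $|S|\le\theta$ and $\Delta(U)\le\theta$. Every $v\in A$ satisfies $|N^*(v)\cap Q_A|\ge k^{0.97}$.
\item[(S2)] The graphs $J_b$ are edge-disjoint, and their union $J$ has $\Delta(J)\le k^{0.2}$.
\item[(S3)] Each index in batch $b$ can be assigned two trees with vertex set $\mathcal A_b$ so that, whenever a pair $AA'$ is an edge of exactly $m\ge1$ of the trees of this batch, $J_b$ has at least $m+\sqrt k$ edges between $A$ and $A'$.
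\end{enumerate}
\end{lemma}

\begin{proof}
Fix $b$, and start with the single set $R_b$. Suppose that a current set $Q$ fails the connectivity property in (S1), as witnessed by $S$ and $U$. Discard $S\cap Q$, and split $Q\setminus S$ into two nonempty sets joined only by edges of $U$.

After $j\le a$ splits, at most $a\theta$ vertices have been discarded, and each remaining vertex has at most $a\theta$ neighbours in other current sets. By (R3), each of the $j+1$ sets has at least $k^{0.99}-2a\theta>a^2\theta$ vertices. We can therefore greedily choose pairwise nonadjacent vertices, one from each set. Hence $j+1\le a$, and the process stops with at most $a$ sets.

By (R3), every $v\in V$ has at least $(k^{0.99}-a\theta)/a\ge k^{0.97}$ members of $N^*(v)$ in one of the final sets. If $v$ lies in a final set, then this holds for its own set. Assigning the vertices accordingly gives $\mathcal A_b$ and (S1).

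Put $\lambda=(4-4/a)k$ and $\Delta_0=\ceil{8k^{0.1}}$. Let $J_b^0$ be a maximal graph of edges of $G$ between distinct parts, subject to every vertex having at most $\Delta_0$ neighbours in each part. We claim that every partition of $V$ into two nonempty unions of parts, $X$ and $Y$, is crossed by at least $\lambda$ edges of $J_b^0$.

Suppose not. Let $S$ be the set of vertices incident with at least $\Delta_0$ crossing edges of $J_b^0$. Then $|S|\le k^{0.9}$. By maximality, all edges of $G$ between $X\setminus S$ and $Y\setminus S$ belong to $J_b^0$. If both sets have size at least $k$, this contradicts (iii). Otherwise one of them has fewer than $k$ vertices, but at least five by (S1). Each of its vertices has at least $k-k^{0.9}$ neighbours in the other set, which gives more than $4k$ edges. This proves the claim.

Give every edge of $G$ an independent uniform label in $\{1,\dots,B\}$, and let $J_b$ consist of the edges of $J_b^0$ with label $b$. Then $\Delta(J)\le Ba\Delta_0\le k^{0.2}$, which gives (S2). There are at most $B2^a$ choices of $b$ and $(X,Y)$. Each has fewer than $(1-1/z)\lambda/B$ crossing edges in $J_b$ with probability at most $\exp(-k/z^{16})$. Fix a labelling for which this never happens.

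Regard $J_b$ as a multigraph on $\mathcal A_b$. For each pair of parts, remove $\lceil\sqrt k\rceil$ of the edges joining them, or all if there are fewer. Every cut still has at least $(1-2/z)\lambda/B$ edges. So a partition of $\mathcal A_b$ into $j$ classes, where $2\le j\le a$, is crossed by at least
$$\frac j2\Bigl(1-\frac2z\Bigr)\frac{\lambda}B\ge(j-1)\Bigl(1-\frac2z\Bigr)\frac{2k}B\ge2\ceil{\ell/B}(j-1)$$
edges. Now (K4) gives (S3).
\end{proof}

If $a>k^{0.01}$, let $J$ be the graph with no edges.

\subsection{Reducing the number of paths}

For $i$ in batch $b$, obtain $L_i$ from $L_i^0-J$ by deleting all vertices of $V_0$ except those that lie outside $R_b\cup R_b'$ and have two neighbours in $L_i^0-J$, both in $V_1$. Since $k/B+k^{0.9}+k^{0.2}+5k/z^{14}\le D$, it follows from \eqref{eq:def}, (R1) and (S2) that:
\begin{enumerate}
\item[(L1)] $L_i$ contains $V_1$ and avoids $R_b\cup R_b'$. It has no end in $V_0$ and no edge inside $V_0$. Each vertex of $V_0$ is missing from at most $D$ of the forests.
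\item[(L2)] $\sum_i(2-d_{L_i}(v))\le D$ for every $v\in V_1$.
\end{enumerate}

From now on, $U$ denotes the graph consisting of $J$ and all edges added so far, including any that are deleted later. An edge is \emph{free} if it belongs to $G-F-U$. In the next lemma we add and delete only edges inside $V_1$. Hence (L1) is preserved, and all $L_i$-neighbours of an $i$-inner vertex remain in $V_1$.

\begin{lemma}\label{lem:paths}
By deleting edges and adding free edges, all inside $V_1$, we can arrange that each $L_i$ is a linear forest with at most $z^2a$ paths, each vertex is an end in at most $2\sqrt k$ forests, and $\Delta(U)\le2k/z^9$.
\end{lemma}

\begin{proof}
As long as a free edge joins ends of two different paths of some $L_i$, add it to $L_i$. By (L2), we then have $\Delta(U)\le2D$. Taking one end of each path and applying Lemma \ref{lem:basic}(a), we see that each forest has at most $m_0=3ka/z^{12}$ paths.

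We now finish the forests one at a time, using the two operations below. They add at most $5m_0$ edges to each forest. Call $v$ \emph{heavy} if $d_U(v)\ge k/z^9$. A heavy vertex is incident with at least $k/(2z^9)$ of these new edges, so there are at most $60ka/z^3$ heavy vertices. Each operation adds at most one edge at any vertex. It adds an edge at a heavy vertex only by using up a unit of the original sum in (L2). Hence $\Delta(U)\le2k/z^9$ throughout.

Suppose that we are treating $L_i$. Let $O$ be the set of vertices that are ends in at least $\sqrt k$ finished forests, so that $|O|\le2z^2a\sqrt k$. Call an $i$-inner vertex $x$ \emph{usable} if no vertex of $N_{L_i}[x]$ is heavy, lies in $O$, or is an end of $L_i$. At most $200ka/z^3$ of the $i$-inner vertices are not usable. By (R2), every vertex is therefore joined by free edges to at least $2d$ usable vertices, where $d=\ceil{ka/(200z^2)}$.

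\smallskip
\emph{Merging.} Suppose that $L_i$ has more than $z^2a$ paths. Direct each path $P$ away from one of its ends $u_P$, and write $x^-$ for the predecessor of $x$. For each $P$, choose a set $X_P$ of $d$ usable vertices joined to $u_P$ by free edges, lying either all on $P$ or all off $P$. Let $\mathcal P$ be a set of at least half of the paths for which the same alternative holds.

We claim that $x^-y^-$ is a free edge for some $x\in X_P$ and $y\in X_{P'}$ with distinct $P,P'\in\mathcal P$. Suppose not. Let $X^*$ be the set of vertices lying in $X_P$ for at least two $P\in\mathcal P$. Their predecessors span no free edge, so $|X^*|\le za(2k/z^9+1)\le d/2$ by Lemma \ref{lem:basic}(a). Thus $X=\bigcup_{P\in\mathcal P}(X_P\setminus X^*)$ has size at least $|\mathcal P|d/2$. The free edges among the predecessors of $X$ form a graph of maximum degree less than $d$. Applying Lemma \ref{lem:basic}(a) to the union of this graph and $U$ gives $|X|\le2zad$. So $|\mathcal P|\le4za$, a contradiction.

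Take such $x,y,P,P'$, and replace the edges $x^-x$ and $y^-y$ by $u_Px$, $u_{P'}y$ and $x^-y^-$. The six vertices involved are distinct, and all degrees remain at most two. We check that no cycle is created.

If $x$ and $y$ lie on different paths, then the segments starting at $x$ and at $y$ each keep a vertex of degree one at their far end. So neither $u_Px$ nor $u_{P'}y$ lies on a cycle, while $x^-y^-$ joins two different segments. If $x$ and $y$ lie on the same path $P''$, we may assume that $x$ comes first. Again $u_{P'}y$ lies on no cycle. The edge $x^-y^-$ forms a path from $u_{P''}$ to $x$, so a cycle can arise only if $P=P''$. But then $X_P\subseteq V(P)$, and hence $X_{P'}\subseteq V(P')$ by the choice of $\mathcal P$. As $y\in V(P'')$, this gives $P'=P$, a contradiction.

We thus obtain a linear forest with one path fewer and no new ends. Repeat this until at most $z^2a$ paths remain.

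\smallskip
\emph{Moving ends.} While $L_i$ has an end $u\in O$, direct its paths so that $u$ is the first vertex of its path. Choose a usable $x$ with $ux$ free, and replace $x^-x$ by $ux$. The result is a linear forest with the same number of paths, and the new end $x^-$ is not in $O$. After at most $2z^2a$ moves no end lies in $O$, and $L_i$ is finished.

By the definition of $O$, every vertex is an end in at most $\sqrt k+1$ finished forests.
\end{proof}

\subsection{Closing the cycles}

\begin{lemma}\label{lem:close}
There are edge-disjoint cycles $C_1,\dots,C_\ell$ in $G$ with $V(L_i)\subseteq V(C_i)$ such that, after their new edges are added to $U$, we have $\Delta(U)\le k/z^8$. For each $i$, all but at most $4z^2a$ of the $i$-inner vertices have both of their $C_i$-neighbours in $V_1$.
\end{lemma}

\begin{proof}
Let $U'$ be the graph of the edges added so far in this proof. We add only edges of $J$, edges inside $V_0$, and edges of $G-F$ between $V_0$ and $V_1$. None of these belongs to a forest from Lemma \ref{lem:paths}. Hence the cycles will be edge-disjoint as long as no edge is added twice.

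\smallskip
\emph{Case 1: $a>k^{0.01}$.} Put
$$\kappa'=ka/z^{75},\qquad m_1=a/z^{76},\qquad r=z^{77},$$
and recall that $a\ge z^{999}$. In this case the forests only grow, so $\Delta(U')\le2k$ throughout.

We first reduce each $L_i$ to at most $m_1$ paths. Let $i$ be in batch $b$. Each step joins two paths by means of a path of length at most $r$ in $G[R_b]$. Suppose that $L_i$ currently has $m>m_1$ paths. Let $S=R_b\cap V(L_i)$, so that $|S|\le z^2a(r+1)\le\kappa'/4$. Put $H=G[R_b\setminus S]-U'$. By (R3), $\delta(H)\ge2k$, and for each path $P$ we can choose $x_P\in V(H)$ joined to an end of $P$ by an edge of $G-F-U'$. If two of the $x_P$ are at distance at most $r$ in $H$, we can join the corresponding paths. Suppose that this is not so.

The graph $G[R_b\setminus S]$ has edge-connectivity at least $\kappa'/2$, and at most $kz^2ar$ of its edges lie in $U'$. Hence $H$ has at most $4kz^2ar/\kappa'=4z^{154}\le m/2$ components. So at least $m/2$ of the vertices $x_P$ share a component with another one. Each of these is the start of a shortest path of length greater than $r$. On that path, take the vertices whose distance from $x_P$ is a multiple of $4$ and at most $r/3$. Altogether we obtain at least $mr/24$ vertices at pairwise distance at least $4$. Lemma \ref{lem:basic}(b) gives $m\le48a/r<m_1$, a contradiction.

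The forests of batch $b$ now have at most $km_1\le\kappa'/10$ paths in total. By (R3), we can greedily extend both ends of all these paths to distinct vertices of $R_b'$, using edges of $G-F-U'$. For each forest, order its paths cyclically, and pair the last vertex of each path with the first vertex of the next. By (K3), all these pairs can be joined by vertex-disjoint paths in $G[R_b']$. This gives the cycles of batch $b$.

In $U'$, the vertices of $V_0$ have degree at most $2k/B$, and those of $V_1$ have degree at most $4\sqrt k$. Only the ends of $L_i$ receive new neighbours among the vertices of $V_1$. Both assertions follow.

\smallskip
\emph{Case 2: $a\le k^{0.01}$.} We close the forests one at a time, adding at most $k^{0.04}$ edges to each. When we start on $L_i$, call a vertex \emph{busy} if its degree in $U'$ is at least $k^{0.85}$. There are at most $2k^{0.19}$ busy vertices. A busy vertex will receive new edges only if it is an end of $L_i$. Hence, throughout,
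$$\Delta(U'\cup J)\le k^{0.85}+2+4\sqrt k+k^{0.2}\le\theta .$$

Let $i$ be in batch $b$, and let $T_1,T_2$ be its trees from (S3). For each edge $AA'$ of $T_1$ and of $T_2$, choose an edge of $J_b$ between $A$ and $A'$ that has not been chosen before. Do this so that the edges chosen for $i$ form a matching avoiding the busy vertices and their $L_i$-neighbours. This is possible, because at least $\sqrt k$ edges are available at each choice, and the at most $k^{0.2}$ forbidden vertices meet at most $k^{0.4}$ of them. Delete from $L_i$ the at most $4a$ vertices of this matching.

Regard each remaining path of $L_i$, and each chosen edge, as an edge or loop on $\mathcal A_b$ joining the parts that contain its ends. Since $T_2$ is a spanning tree, some subset of its edges, together with $T_1$ and the paths, makes all degrees even. Replace each other chosen edge of $T_2$ by its two vertices, regarded as paths and hence as loops.

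We now have at most $2z^2a$ vertex-disjoint paths in $G$, which we call \emph{pieces}, and they cover $V(L_i)$. Their multigraph has even degrees, and it is connected because it contains $T_1$. An Euler tour orders the pieces cyclically and directs them so that the last vertex $u$ of each piece and the first vertex $u'$ of the next lie in a common part $A$.

We join these pairs in turn. Let $S$ consist of the busy vertices and the vertices of $Q_A$ that lie on a piece or on an earlier joining path for $i$. Then $|S|\le\theta$. By (S1), there are $w,w'\in Q_A\setminus S$ such that $uw$ and $u'w'$ are edges of $G-F-(U'\cup J)$. Also by (S1), the graph $G[Q_A]-S-(U'\cup J)$ is connected and has minimum degree at least $\theta$. By Lemma \ref{lem:basic}(b), it contains a path from $w$ to $w'$ of length less than $8a$. Use this path to join $u$ to $u'$.

The result is a cycle $C_i$ with at most $20z^2a^2\le k^{0.04}$ new edges. Every vertex of $L_i$ that is not an end of a piece keeps both of its neighbours, and $\Delta(U')\le\theta$. Both assertions follow.
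\end{proof}

\subsection{Inserting the remaining vertices}

\begin{proof}[Proof of Theorem \ref{thm:packing}]
Take the cycles from Lemma \ref{lem:close}; all their edges lie in $F\cup U$. Let $Y_i=V\setminus V(C_i)$. By (L1), $Y_i\subseteq V_0$, and each vertex lies in at most $D$ of the sets $Y_i$. Let $I_i$ be the set of vertices $x$ on $C_i$ with $N_{C_i}[x]\subseteq V_1$. By (R2) and Lemma \ref{lem:close},
\begin{equation}\label{eq:I}
 |N^*(v)\cap I_i|\ge d_G(v)/(100z)\qquad\text{for all }v\text{ and }i.
\end{equation}

Put $t=z^4$, and divide the cycles into $t$ \emph{rounds} of at most $k/t$ cycles each. We extend the cycles one at a time, adding the new edges of each finished Hamilton cycle to $U$. A vertex of $V_1$ will gain at most $8k/t^2$ edges of $U$ per round, and a vertex of $V_0$ at most $2D$ in total. Initially $\Delta(U)\le k/t^2$. Thus, throughout,
$$\Delta(U)\le9k/t,\qquad d_U(v)\le2k/t^2\quad\text{for }v\in V_0 .$$

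At the start of a round, let $\Omega$ be the set of pairs $(i,x)$ with $C_i$ in this round and $x\in I_i$. Apply Lemma \ref{lem:split} with $r=t$ to the following sets and packings.
\begin{itemize}
\item For each vertex $y$, the set of pairs $(i,x)$ with $y\in N_{C_i}[x]$. It has size at most $3k/t$.
\item For each $i$ and $y$, the set of pairs $(i,x)$ such that $N_{C_i}[x]$ contains a $U$-neighbour of $y$. It has size at most $27k/t$.
\item For each $i$ and $v$, the packing of the singletons $\{(i,x)\}$ with $vx$ free. By \eqref{eq:I}, it has size at least $d_G(v)/(200z)$.
\end{itemize}
Each pair lies in at most $3+27k/t$ sets of the first two kinds, so the lemma applies. Let $S_i$ be the set of $x$ such that $(i,x)$ has colour $1$, and put $W_i=\bigcup_{x\in S_i}N_{C_i}[x]\subseteq V_1$. At the start of the round, every vertex
\begin{itemize}
\item lies in at most $4k/t^2$ of the sets $W_i$;
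\item has at most $84k/t^2$ $U$-neighbours in each $W_i$;
\item is joined by free edges to at least $ka/(400z^2t)$ vertices of each $S_i$.
\end{itemize}
All edges added to $C_i$ will lie inside $W_i\cup Y_i$, which gives the degree increments stated above. So, when we come to $C_i$,
\begin{equation}\label{eq:local}
 \Delta(U[W_i])\le92k/t^2,\qquad\Delta(U[Y_i])\le2k/t^2 .
\end{equation}

Keep $U$ fixed. Consider the cycles that contain $V(C_i)$ and whose edges outside $C_i$ are free and lie inside $W_i\cup Y_i$. Let $C$ be a longest one, and direct it. The successor $x^+$ of each $x\in S_i$ lies in $W_i\cup Y_i$.

Suppose that $C$ misses a vertex $v$. Then $v\in Y_i$, and the set $X=\{x^+:x\in S_i,\ vx\text{ is free}\}$ satisfies
$$|X|\ge\frac{ka}{400z^2t}-2D\ge\frac{ka}{500z^6}.$$
If a free edge joined $x^+,y^+\in X$, then replacing $xx^+$ and $yy^+$ by $vx$, $vy$ and $x^+y^+$ would give a longer cycle of the permitted kind. So $X$ spans no free edge. Applying Lemma \ref{lem:basic}(a) to $X\cap W_i$ and $X\cap Y_i$, and using \eqref{eq:local}, we get
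$$|X|\le za\Bigl(\frac{94k}{t^2}+2\Bigr)\le\frac{95ka}{z^7}.$$
This is a contradiction, since $z$ is large.

Hence $C$ is a Hamilton cycle. Its new edges are free, so it is edge-disjoint from all the other cycles. After the last round we have $\ell$ edge-disjoint Hamilton cycles.
\end{proof}

\begin{corollary}\label{cor:upper}
For all sufficiently large $k$ and all $a\ge2$, we have $g(a,k)\le(1+5k^{-c})\frac{(a+1)^2}{2a}\,k$.
\end{corollary}

\begin{proof}
Put $K=\ceil{k+4k^{1-c}}$. For large $k$, we have $K-3K^{1-c}\ge k$ and $K+K^{0.9}+1\le(1+5k^{-c})k$. It therefore suffices to check the hypotheses of Theorem \ref{thm:packing}, with $K$ in place of $k$, for a graph satisfying $\alpha(G)\le a$ and
$$\kappa(G)\ge(K+K^{0.9})\frac{(a+1)^2}{2a}.$$
Condition (i) follows from Lemma \ref{lem:factor}, and (ii) holds since $\kappa(G)\ge Ka/2$. After deleting at most $K^{0.9}$ vertices, the edge-connectivity is at least $K(a+1)^2/(2a)$. This gives (iii), because
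$$\frac{(a+1)^2}{2a}-\Bigl(4-\frac4a\Bigr)=\frac{(a-3)^2}{2a}\ge0.\qedhere$$
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $G$ be obtained by joining a clique of order $s$ completely to a graph $H$. A Hamilton cycle of $G$ has $|V(H)|+s$ edges, and at most $2s$ of them meet the clique. So $G$ does not contain $k$ edge-disjoint Hamilton cycles if
\begin{equation}\label{eq:join}
 e(H)<k\bigl(|V(H)|-s\bigr).
\end{equation}
We use this observation for two choices of $H$.

\begin{lemma}\label{lem:low1}
For $a\ge2$ and $k\ge1$, we have $g(a,k)\ge a(k+1)/2$.
\end{lemma}

\begin{proof}
Let $H$ consist of $a$ disjoint copies of $K_k$, and let $s$ be the largest integer less than $a(k+1)/2$. Then \eqref{eq:join} holds, $\alpha(G)=a$ and $\kappa(G)=s$.
\end{proof}

\begin{lemma}\label{lem:low2}
For $a\ge2$ and $k\ge3$, we have $g(a,k)\ge\frac{(a+1)^2}{2a}\,k-a$.
\end{lemma}

\begin{proof}
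Put $m=\floor{(a+1)k/a}$, so that $m+1<2k$. Form $H$ from a sequence of $a$ disjoint copies of $K_m$ by joining each two consecutive copies with a perfect matching. Then $H$ is $m$-connected, $\alpha(H)\le a$ and $e(H)\le am(m+1)/2$.

Let $s\ge0$ be the largest integer less than $am\bigl(1-\frac{m+1}{2k}\bigr)$. Then \eqref{eq:join} holds, $\alpha(G)\le a$ and $\kappa(G)\ge s+m$. Hence
$$
 g(a,k)\ge s+m+1\ge(a+1)m-\frac{am^2}{2k}-\frac{am}{2k}
 \ge\frac{(a+1)^2}{2a}\,k-\frac a{2k}-\frac{a+1}2 .
$$
The last step completes the square in $m$. Since $\frac a{2k}+\frac{a+1}2\le a$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two displayed bounds are Lemma \ref{lem:low2} and Corollary \ref{cor:upper}. As $g(a,k)$ is nondecreasing in $k$, the upper bound gives $g(a,k)=O(ak)$ for all $k\ge1$. Lemma \ref{lem:low1} gives the matching lower bound.
\end{proof}

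\section{Concluding remarks}

Theorem \ref{thm:main} gives the leading constant in the Chv\'atal--Erd\H{o}s packing problem for every independence number, provided that the number of cycles is large. For fixed $k\ge2$ it gives only the order of magnitude. Lemmas \ref{lem:low1} and \ref{lem:low2} suggest that $g(a,k)=a(k+1)/2+O(k)$ in general. We have not proved this even for $k=2$.

The exponent $c$ has not been optimised. A natural next question is whether condition (ii) in Theorem \ref{thm:packing} can be weakened to $\kappa(G)\ge Ca$, with the conclusion that there are $(1-\varepsilon)k$ cycles for some $\varepsilon$ tending to $0$ as $C\to\infty$.

\end{document}
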